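\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\caC}{\mathcal{C}}
\newcommand{\caD}{\mathcal{D}}
\newcommand{\caP}{\mathcal{P}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\DM}{\mathsf{DM}}
\newcommand{\DMT}{\mathsf{DMT}}
\newcommand{\DMAT}{\mathsf{DMAT}}
\newcommand{\gm}{\mathrm{gm}}
\newcommand{\cdh}{\mathrm{cdh}}
\newcommand{\RG}{\mathbf{R}\Gamma}
\newcommand{\RHom}{\mathbf{R}\mathrm{Hom}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Perf}{Perf}
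\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\tr}{tr}

\title{Integral fundamental groups for Tate motives without vanishing conjectures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\pagestyle{plain}

\begin{abstract}
We show that geometric Tate motives over any connected noetherian scheme of finite dimension are the perfect representations of one affine derived group scheme over the integers, compatibly with all coefficient rings. Spitzweck proved this for smooth schemes under a weak form of the Beilinson--Soul\'e conjecture, and unconditionally with rational coefficients and a pro-system of groups. We extend the theorem to Artin--Tate motives and determine exactly which coefficients are then allowed. We also show that its extension to all connected quasi-compact quasi-separated schemes is equivalent to the weak vanishing conjecture, and that its extension to the big category of integral Tate motives fails over every non-empty base.
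\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The aim of this paper is to describe Tate motives with integral coefficients as the representations of a single derived group scheme, with no conjectural input and with no smoothness assumption on the base.

We first recall what is known. Bloch--Kriz \cite{BK} and Kriz--May \cite{KM} attach to a field an affine group scheme over $\Q$, using the bar construction on a graded algebra of cycles. Its relation to triangulated Tate motives rests on the Beilinson--Soul\'e conjecture, which yields a $t$-structure \cite{Le}, and on the $K(\pi,1)$-conjecture. Spitzweck \cite{Sp1} replaced this group by the whole \v{C}ech nerve of the augmentation $A\to\Z$, where $A$ is the Adams graded $E_\infty$-algebra of motivic cohomology. For $X$ smooth and connected over a field he proved two theorems. Rational Tate motives are the perfect representations of a \emph{pro-system} of affine derived group schemes \cite[Theorem 2.1]{Sp1}. Integral Tate motives are those of a single such group, \emph{provided} that
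\begin{equation}\tag{V}
\text{for every $n>0$ one has $H^i(X,\Z(n))=0$ for $i\ll0$}
\end{equation}
\cite[Theorem 2.2]{Sp1}. In \cite{Sp2} he extended the second theorem to mixed characteristic, again under (V). To our knowledge (V) is open even for $X=\Spec\mathbb C$.

Iwanari \cite{Iw1,Iw2} showed that groups of this kind represent the automorphisms of a fibre functor. This gives them a universal property, but does not identify their representations. Pridham \cite{Pr} proved a reconstruction theorem for dg categories over a field which needs no boundedness. It concerns strict comodules over a particular dg coalgebra, a notion which, unlike that of \cite{Sp1}, is not invariant under quasi-isomorphism.

We remove (V), the pro-system and the restriction on coefficients, and we allow singular bases of mixed characteristic. The proof in \cite{Sp1} commutes a totalization with a tensor product by estimating cohomological degrees, and (V) is needed for these estimates. We use nilpotence instead. Once the Adams degrees above some bound are discarded, the map $A\to A(0)$ is nilpotent, so it is descendable in the sense of Mathew \cite{Ma}. Descendability survives any change of coefficients, and descent passes to the limit over the bound. This settles the smooth case, where $A(0)=\Z$. The principle that an extra positive grading makes bar and cobar constructions converge is familiar from Koszul duality; see for instance \cite{Mat}.

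Over a singular base $A(0)$ is the cdh cohomology of the constant sheaf $\Z$, and $A$ need not be of Tate type in the sense of \cite{Sp1}. We show that $A(0)\to\Z$ is nevertheless descendable when the base has finite dimension. The estimate used here is of the kind found in the theory of affine stacks \cite{To,DAG8}. A further argument with the coniveau filtration covers Artin--Tate motives.

We then determine how far the theorem extends. For bases of infinite dimension we obtain a single group only under (V), and we prove that this is unavoidable: the theorem for the product of $X$ with infinitely many triangles is \emph{equivalent} to (V) for $X$. For Artin--Tate motives the residue degrees must be inverted. The obstruction is a version of the acyclic complexes of permutation modules used by Balmer and Gallauer \cite{BG} over fields. For the big category the obstruction is the Bott element, whose role for Tate motives is known from Gallauer's work \cite{Ga}.

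\section{Statement of the main results}

All schemes are quasi-compact and quasi-separated, and connected schemes are non-empty. Rings are commutative. Let $\DM(X)_R$ be the $\infty$-category of modules over the motivic cohomology spectrum of \cite{Sp2,BEM} with coefficients in a ring $R$. We omit $R$ when $R=\Z$.

The objects $R(n)$, $n\in\Z$, generate a localizing subcategory $\DMT(X)_R$ and a thick subcategory $\DMT_\gm(X)_R$. Let $\DMT(X)_R^+$ be the union over all $N$ of the localizing subcategories generated by the $R(n)$ with $n\le N$. Derived group schemes and their representations are recalled in section \ref{s:groups}.

\begin{theorem}\label{main}
Let $X$ be a connected noetherian scheme of finite Krull dimension, or more generally a connected scheme with $H^i_\cdh(X,\Z)=0$ for $i\gg0$. Then there is an affine derived group scheme $G$ over $\Z$ with, for every ring $R$, an $R$-linear symmetric monoidal equivalence
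\[
\DMT_\gm(X)_R\simeq\Perf(G_R).
\]
The complex underlying a representation of $G_R$ is naturally graded, and the equivalence extends to one between $\DMT(X)^+_R$ and the representations whose grading is bounded below.
\end{theorem}

The group depends on a field-valued point of $X$. In the situation of \cite{Sp1} it is the group constructed there. The proof is at the end of section \ref{s:transfer}.

For the next statement let $W=\Spec\Z[a,b]/(ab(1-a-b))$, a triangle of affine lines, and let $W^\infty$ be the product of countably many copies of $W$.

\begin{theorem}\label{infinite}
Let $X$ be any connected scheme.
\begin{enumerate}
\item There is a pro affine derived group scheme $(G_i)$ over $\Z$ such that $\DMT_\gm(X)_R\simeq\colim_i\Perf(G_{i,R})$ for every ring $R$.
\item If $X$ satisfies {\rm(V)}, there is an affine derived group scheme $G$ over $\Z$ such that $\DMT_\gm(X)_R\simeq\Perf(G_R)$ for every ring $R$.
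\item The tensor triangulated category $\DMT_\gm(X\times W^\infty)$ is equivalent to $\Perf(H)$ for some affine derived group scheme $H$ over $\Z$ if and only if $X$ satisfies {\rm(V)}.
\end{enumerate}
\end{theorem}

Thus a single group exists for all connected schemes if and only if (V) holds for all of them. We do not decide (V). The proof is in section \ref{s:infinite}.

Next let $Y\to X$ be a \emph{Galois cover}, by which we mean a cofiltered limit of connected finite \'etale Galois covers $Y_i\to X$. The extreme cases are $Y=X$ and the universal cover. Let $\DMAT_\gm(Y/X)_R$ be the thick subcategory of $\DM(X)_R$ generated by the $g_*R(n)$, where $g\colon X'\to X$ runs through the finite \'etale covers split by $Y$. Let $\Lambda_{Y/X}\subset\Q$ be obtained from $\Z$ by inverting the degrees of all residue field extensions of all the $Y_i\to X$.

\begin{theorem}\label{artin}
Let $X$ be connected, noetherian and of finite dimension. Let $Y\to X$ be a Galois cover and put $\Lambda=\Lambda_{Y/X}$.
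\begin{enumerate}
\item There is an affine derived group scheme $G$ over $\Lambda$ with an $R$-linear symmetric monoidal equivalence $\DMAT_\gm(Y/X)_R\simeq\Perf(G_R)$ for every ring $R$ over $\Lambda$.
\item If $R$ is not a ring over $\Lambda$, then $\DMAT_\gm(Y/X)_R$ is not equivalent, as an $R$-linear tensor triangulated category, to the perfect representations of any affine or pro affine derived group scheme over $R$.
\end{enumerate}
\end{theorem}

This is proved in section \ref{s:artin}. Our last result, proved in section \ref{s:big}, says that no choice of group models all of $\DMT(X)$.

\begin{theorem}\label{big}
Let $X$ be a non-empty scheme. There is no affine derived group scheme $H$ over $\Z$ with a $\Z$-linear symmetric monoidal equivalence $\DMT(X)\simeq\Rep(H)$. If $X$ is a scheme over $\mathbb C$, the same holds with coefficients in $\Q$.
\end{theorem}

\section{Preliminaries and notation}

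We use the language of \cite{HA}. Tensor products are derived, algebras are $E_\infty$-algebras, and complexes are indexed cohomologically. A \emph{tensor category} is a presentably symmetric monoidal stable $\infty$-category, and tensor functors between such categories preserve colimits. A tensor category is \emph{$\Lambda$-linear} if it is given a tensor functor from $\D(\Lambda)$. It is \emph{rigidly generated} if its unit is compact and it is generated by dualizable objects; the compact objects are then the dualizable ones.

For an algebra $A$ in a tensor category, $\Mod(A)$ is its category of modules and $\Perf(A)$ is the subcategory of dualizable modules. A subscript $R$ denotes extension of scalars. We use the following standard consequence of the Barr--Beck--Lurie theorem, see \cite[Proposition 5.29]{MNN}.

\begin{lemma}\label{monadic}
Let $F\colon\caC\to\caD$ be a tensor functor with right adjoint $U$. Suppose that $\caC$ is rigidly generated and that the unit of $\caD$ is compact. Then $F$ induces a tensor equivalence from $\Mod(U\unit)$ to the localizing subcategory of $\caD$ generated by the image of $F$.
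\end{lemma}

\subsection{Descendable maps}
Let $A\to B$ be a map of algebras in a tensor category, with fibre $I$. Its \emph{\v{C}ech nerve} is the cosimplicial algebra $B^n=B^{\otimes_A(n+1)}$. The map is \emph{descendable} if $I^{\otimes_An}\to A$ is zero as a map of $A$-modules for some $n$. This holds for example if $A\to B$ has an $A$-linear retraction. We use two facts from \cite[\S3.3]{Ma}.
\begin{enumerate}
\item[(D1)] Descendable maps are stable under composition and under tensor functors, in particular under base change.
\item[(D2)] If $A\to B$ is descendable, then $\Mod(A)\to\Tot\Mod(B^\bullet)$ is an equivalence.
\end{enumerate}
Here $\Tot$ is the limit over the simplex category, so the objects on the right are the cartesian $B^\bullet$-modules.

\subsection{Gradings and amplitude}
For a tensor category $\caC$ let $\caC^\Z$ be the tensor category of graded objects $M=(M(n))_{n\in\Z}$. We call $n$ the Adams degree and place $\caC$ in Adams degree $0$. Our algebras lie in non-negative Adams degrees; the sign is opposite to that of \cite{Sp1}.

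A complex $K\in\D(\Z)$ has \emph{amplitude $\ge a$} if $K\otimes\D^{\ge0}(\Z)\subset\D^{\ge a}(\Z)$. This property is stable under sums, extensions and filtered colimits, and the bounds add under tensor products. A complex of abelian groups is the sum of its shifted cohomology groups, and $\mathrm{Tor}^\Z_i=0$ for $i>1$. Hence $K$ has amplitude $\ge a$ as soon as $K\in\D^{\ge a}(\Z)$ and $H^a(K)$ is torsion free.

\subsection{Motives}
The motivic cohomology spectrum over $X$ is the pullback of Spitzweck's spectrum over $\Z$ \cite{Sp2}, and it is the zeroth slice of the sphere spectrum \cite[\S1.2]{BEM}. We write $\RG(X,\Z(n))=\RHom(\Z(0),\Z(n))$ and $C_X=\RG(X,\Z(0))$. We use the following facts.
\begin{enumerate}
\item[(M1)] The $\DM(X)$ are $\Z$-linear tensor categories with compact unit. They inherit the six functors, localization and continuity from the stable motivic homotopy category \cite{CD,Sp2,BEM}. For $g$ finite \'etale, $g_*$ is also left adjoint to $g^*$, and $g_*\unit$ is self-dual.
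\item[(M2)] The spectrum is strongly periodizable \cite{Sp2}. This gives a $\Z$-linear tensor functor $\D(\Z)^\Z\to\DM(\Spec\Z)$ which sends $\Z$, placed in Adams degree $n$, to $\Z(-n)[-2n]$.
\item[(M3)] The functors $\RG(-,\Z(n))$ are $\mathbb A^1$-invariant cdh sheaves, and they take cofiltered limits with affine transition maps to colimits. One has $C_X\simeq\RG_\cdh(X,\Z)$ \cite[Theorem 1.1]{BEM}. They vanish for $n<0$, since the spectrum is a zeroth slice.
\item[(M4)] If $X$ is noetherian of dimension $d$, then $C_X\in\D^{\le d}(\Z)$ \cite{SV}. If $X$ is connected and smooth over a field or over $\Z$, then $C_X\simeq\Z$ \cite{Sp2}.
\end{enumerate}
Applying lemma \ref{monadic} to the pullback of (M2) gives an algebra $A_X$ in $\D(\Z)^\Z$, functorial in $X$, with
\begin{equation}\label{eq:AX}
A_X(n)=\RG(X,\Z(n))[2n],\qquad \DMT(X)_R\simeq\Mod(A_{X,R}).
\end{equation}
Passing to compact objects gives $\DMT_\gm(X)_R\simeq\Perf(A_{X,R})$. A field-valued point of $X$ gives an augmentation $C_X\to\Z$.

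\begin{lemma}\label{connected}
If $X$ is connected, the fibre of $C_X\to\Z$ has amplitude $\ge1$. In particular $H^0(X,R(0))=R$ and $H^i(X,R(0))=0$ for $i<0$.
\end{lemma}

\begin{proof}
We have $H^0_\cdh(X,\Z)=\Z$ and $H^0_\cdh(X,\Z/m)=\Z/m$. By the Bockstein sequence, $H^1_\cdh(X,\Z)$ is torsion free.
\end{proof}

For a finite \'etale cover $g$ of a connected scheme, the dualizable algebra $g_*\unit$ has a trace $\tr\colon g_*\unit\to\unit$. The trace commutes with pullback, is invariant under automorphisms of the cover, and is the sum map if the cover is split. Its composite with the unit is therefore $\deg g$, since by lemma \ref{connected} this can be checked on a connected cover which splits $g$.

\section{Affine derived group schemes}\label{s:groups}

The following is the $\infty$-categorical form of the definitions in \cite[\S5]{Sp1}, which are due to To\"en.

\begin{definition}
An \emph{affine derived group scheme} $G$ over a ring $\Lambda$ is a cosimplicial $\Lambda$-algebra $O^\bullet$ with $\Lambda\simeq O^0$ such that
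\begin{equation}\label{eq:groupoid}
O^{S}\otimes_{O^{\{s\}}}O^{S'}\longrightarrow O^n
\end{equation}
is an equivalence whenever $[n]=S\cup S'$ and $S\cap S'=\{s\}$. We put
\[
\Rep(G)=\Tot\Mod(O^\bullet),\qquad\Perf(G)=\Tot\Perf(O^\bullet).
\]
A \emph{pro affine derived group scheme} is given by a filtered diagram of such cosimplicial algebras. Its category of perfect representations is $\colim_i\Perf(G_i)$.
\end{definition}

No connectivity is imposed on the algebras. An object of a limit of symmetric monoidal categories is dualizable if and only if all its components are \cite[4.6.1.11]{HA}. So $\Perf(G)$ consists of the dualizable objects of $\Rep(G)$.

The forgetful functor $\Rep(G)\to\D(\Lambda)$, $M^\bullet\mapsto M^0$, is a conservative $\Lambda$-linear tensor functor. Our negative results use nothing else about $G$.

\section{Graded algebras and descent}

Let $\caC$ be a rigidly generated tensor category and let $A$ be an algebra in $\caC^\Z$ with $A(n)=0$ for $n<0$. Let $E$ be an algebra in $\caC$, and let $A\to E$ be a map of algebras with \v{C}ech nerve $B^\bullet$. A superscript $+$ will denote the full subcategory of modules which vanish in all sufficiently negative Adams degrees. For a cartesian $B^\bullet$-module we impose this on $M^0$; every $M^n$ then satisfies the same bound.

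\begin{theorem}\label{descent}
Suppose that $A(0)\to E$ is descendable in $\caC$. Then base change induces symmetric monoidal equivalences
\[
\Mod(A)^+\simeq(\Tot\Mod(B^\bullet))^+,\qquad\Perf(A)\simeq\Tot\Perf(B^\bullet).
\]
\end{theorem}

\begin{proof}
Let $\caC^{\ge0}\subset\caC^\Z$ be the tensor category of objects in non-negative Adams degrees. The objects in degrees $>w$ form a localizing tensor ideal in it. The quotient $\caC^{[0,w]}$ is a tensor category whose objects are the families $M(0),\dots,M(w)$. The truncations are tensor functors, and they induce an equivalence
\[
\caC^{\ge0}\simeq\lim_w\caC^{[0,w]},
\]
as one sees on underlying categories. Being tensor functors, they preserve \v{C}ech nerves.

Truncation at $w=0$ factors the given map as $A\to A(0)\to E$. The fibre $K$ of the first map lies in degrees $\ge1$. By the bar construction for relative tensor products, $K^{\otimes_A(w+1)}$ lies in degrees $\ge w+1$, so it vanishes in $\caC^{[0,w]}$. Thus $A\to A(0)$ is descendable in $\caC^{[0,w]}$. By (D1), so are $A(0)\to E$ and the composite $A\to E$. Now (D2) gives
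\[
\Mod(A;\caC^{[0,w]})\simeq\Tot\Mod(B^\bullet;\caC^{[0,w]}),
\]
naturally in $w$. Forming module categories commutes with limits of tensor categories, and limits commute with each other. Hence
\[
\Mod(A;\caC^{\ge0})\simeq\Tot\Mod(B^\bullet;\caC^{\ge0}).
\]
Shifting the Adams degree gives the first equivalence.

A dualizable $A$-module is compact. It therefore lies in the thick subcategory generated by the modules $A\otimes V$ with $V$ in a single Adams degree, and so it lies in $\Mod(A)^+$. The same argument for $E=B^0$ shows that every dualizable object of $\Tot\Mod(B^\bullet)$ lies in $(\Tot\Mod(B^\bullet))^+$. This applies to the duals as well. So the dualizable objects of the two sides of the first equivalence are exactly $\Perf(A)$ and $\Tot\Perf(B^\bullet)$, and the second equivalence follows.
\end{proof}

The next result verifies the hypothesis in Adams degree zero.

\begin{proposition}\label{zero}
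Let $C\to\Z$ be an augmented algebra in $\D(\Z)$ whose augmentation ideal $J$ has amplitude $\ge1$. If $C\in\D^{\le d}(\Z)$ for some $d$, then $C\to\Z$ is descendable.
\end{proposition}

\begin{proof}
The cofibre of the unit $\Z\to C$ is $J$. So the skeleta of the bar resolution write any $C$-module $N$ as a sequential colimit of $C$-modules with successive cofibres
\begin{equation}\label{eq:bar}
C\otimes(J[1])^{\otimes p}\otimes N,\qquad p\ge0.
\end{equation}
Note that $J[1]$ has amplitude $\ge0$. Applying $J\otimes_C-$, we see that $N\in\D^{\ge n}$ implies $J\otimes_CN\in\D^{\ge n+1}$. By induction $J^{\otimes_Cn}\in\D^{\ge n}$.

Take $N=J^{\otimes_Cn}$. By \eqref{eq:bar}, $\RHom_C(N,C)$ is the limit of a tower with successive fibres $\RHom_\Z((J[1])^{\otimes p}\otimes N,C)$. These lie in $\D^{\le d-n+1}$, since $\Z$ has global dimension one. By the Milnor sequence the limit lies in $\D^{\le d-n+2}$. For $n=d+3$, every map of $C$-modules $J^{\otimes_Cn}\to C$ is therefore zero.
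\end{proof}

\section{Transfer to ungraded complexes}\label{s:transfer}

As in \cite[\S9]{Sp1}, we trade the grading for a semidirect product with $\Gm$. Descendability gives a short proof of this step.

\begin{proposition}\label{transfer}
Let $\caC$, $A\to E$ and $B^\bullet$ be as at the start of the previous section. Suppose that $\caC$ is $\Lambda$-linear and that $\D(\Lambda)\to\Mod(E;\caC)$ is an equivalence. Then there is an affine derived group scheme $G$ over $\Lambda$, functorial in the algebra $A$ over $E$, with $R$-linear tensor equivalences
\[
\Rep(G_R)\simeq\Tot\Mod(B_R^\bullet)
\]
for all rings $R$ over $\Lambda$. The forgetful functor corresponds to $M^\bullet\mapsto\bigoplus_nM^0(n)$.
\end{proposition}

\begin{proof}
Let $P=\Lambda[t^{\pm1}]$ with $t$ in Adams degree $1$, regarded as an algebra in $\caC^\Z$. The \v{C}ech nerve of $A\to E\otimes P$ is
\[
Q^n=B^n\otimes P^{\otimes(n+1)}.
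\]
Let $\Gamma$ be the right adjoint of $\D(\Lambda)\to\caC^\Z$, and put $O^\bullet=\Gamma(Q^\bullet)$.

By assumption $\Mod(Q^0)$ is the category of $P$-modules in $\D(\Lambda)^\Z$. Since $t$ is invertible, this category is generated by its unit, whose endomorphism algebra is $\Lambda$. Hence $\D(\Lambda)\to\Mod(Q^0)$ is a tensor equivalence with inverse $\Gamma$. In particular $O^0\simeq\Lambda$. It also follows that $\Gamma$ preserves pushouts of algebras under $Q^0$, and that for each such algebra $Q$ the natural maps
\[
\Gamma(Q)_R\to\Gamma(Q_R),\qquad\Mod(\Gamma Q)\to\Mod(Q)
\]
are equivalences.

The maps \eqref{eq:groupoid} are equivalences for the \v{C}ech nerve $Q^\bullet$. Each expresses a pushout of algebras under $Q^{\{s\}}=Q^0$, so they are equivalences for $O^\bullet$ too. Thus $O^\bullet$ is an affine derived group scheme $G$, and $\Rep(G_R)\simeq\Tot\Mod(Q^\bullet_R)$.

The limit of a bicosimplicial diagram may be computed on its diagonal, so
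\[
\Tot\Mod(Q_R^\bullet)\simeq\Tot_p\Tot_q\Mod(B_R^p\otimes P^{\otimes(q+1)}).
\]
The unit of $P$ has a retraction, so $B_R^p\to B^p_R\otimes P$ is descendable. By (D2) the inner limit is $\Mod(B^p_R)$. Finally, $\Gamma(M^0\otimes P)=\bigoplus_nM^0(n)$.
\end{proof}

\begin{corollary}\label{abstract}
If in addition $A(0)\to E$ is descendable, then $\Perf(A_R)\simeq\Perf(G_R)$ for every ring $R$ over $\Lambda$. This extends to an equivalence between $\Mod(A_R)^+$ and the representations whose grading is bounded below.
\end{corollary}

\begin{proof}
By (D1), $A(0)_R\to E_R$ is descendable. Combine theorem \ref{descent} for $A_R\to E_R$ with proposition \ref{transfer}.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Take $\caC=\D(\Z)$, $A=A_X$ and $E=\Z$. By (M3), $A$ lies in non-negative degrees. A field-valued point of $X$ gives $A\to A(0)=C_X\to\Z$. The last map is descendable by lemma \ref{connected} and proposition \ref{zero}; in the noetherian case the bound on $C_X$ is (M4). Now apply corollary \ref{abstract} and \eqref{eq:AX}.

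It remains to identify $\Mod(A_R)^+$ with $\DMT(X)^+_R$. The motive $R(n)[2n]$ corresponds to the free module on a generator of Adams degree $-n$. By the bar resolution, these modules for $n\le N$ generate exactly the modules lying in degrees $\ge-N$.
\end{proof}

\begin{remark}
The paper \cite{Sp1} works with motives defined by sheaves with transfers. It presents their Tate part as the modules over a graded algebra $A$ with $A(0)\simeq\Z$ which, with our sign convention, lies in non-negative degrees. Corollary \ref{abstract} applies directly to that algebra. So no comparison of categories of motives is needed to remove the vanishing hypothesis from \cite[Theorems 2.2 and 2.3]{Sp1}.

For $R=\Z$ and $A(0)\simeq\Z$ the closure under retracts in our definition of $\DMT_\gm$ is redundant. Indeed, let $M\ne0$ be perfect, with lowest Adams degree $a$. Then $M(a)=(\Z\otimes_AM)(a)$ is a perfect complex, and the cone $M'$ of $A\otimes M(a)\to M$ has $\Z\otimes_AM'$ in fewer Adams degrees than $\Z\otimes_AM$. By induction $M$ is built from finitely many free modules.
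\end{remark}

\section{Bases of infinite dimension}\label{s:infinite}

Let $X$ be any connected scheme, with a field-valued point. Put $A=A_X$ and let $B^\bullet$ be the \v{C}ech nerve of $A\to\Z$. By \cite[Theorem C.9]{TT}, $X$ is a cofiltered limit of schemes $X_i$ of finite type over $\Z$ with affine transition maps. Replacing $X_i$ by the component which contains the image of $X$, we may assume it connected. Define graded algebras
\[
A_i=A\times_{C_X}C_{X_i}.
\]
Thus $A_i(0)=C_{X_i}$, while $A_i(n)=A(n)$ for $n\neq0$. Let $B_i^\bullet$ be the \v{C}ech nerve of $A_i\to A\to\Z$. By (M3) we have $A=\colim A_i$, and hence $B^\bullet=\colim B_i^\bullet$.

Each $A_i(0)\to\Z$ is descendable by proposition \ref{zero}, and $\Perf$ commutes with filtered colimits of algebras. So theorem \ref{descent} gives
\begin{equation}\label{eq:pro}
\Perf(A_R)\simeq\colim_i\Perf(A_{i,R})\simeq\colim_i\Tot\Perf(B^\bullet_{i,R}).
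\end{equation}

\begin{lemma}\label{uniform}
Suppose that $X$ satisfies {\rm(V)}. For every $w\geq 0$ there is an integer $a$ such that $B_i^n(v)$ has amplitude $\ge a$ for all $i$, all $n$ and all $v\le w$.
\end{lemma}

\begin{proof}
Choose $c\ge0$ such that $A(k)[1]$ has amplitude $\ge-c$ for $1\le k\le w$. Let $J_i$ be the fibre of $A_i\to\Z$. By lemma \ref{connected}, $J_i(0)[1]$ has amplitude $\ge0$. The part of $(J_i[1])^{\otimes p}$ in Adams degree $v\le w$ is a sum of tensor products in which at most $w$ factors have positive Adams degree. It therefore has amplitude $\ge-cw$, for all $p$ and $i$.

The bar construction filters $B^1_i=\Z\otimes_{A_i}\Z$ exhaustively, with subquotients $(J_i[1])^{\otimes p}$. So $B_i^n\simeq(B_i^1)^{\otimes n}$ has an exhaustive filtration whose subquotients are sums of such objects. We can take $a=-cw$.
\end{proof}

\begin{lemma}\label{commute}
If $X$ satisfies {\rm(V)}, then $\colim_i\Tot\Perf(B^\bullet_{i,R})\to\Tot\Perf(B^\bullet_R)$ is an equivalence.
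\end{lemma}

\begin{proof}
Fix a finite set $\Phi$ of perfect objects of $\D(R)^\Z$. Let $\caP_i^n\subset\Perf(B^n_{i,R})$ be the full subcategory of objects equivalent to $B_i^n\otimes V$ for some $V\in\Phi$. Define $\caP^n\subset\Perf(B^n_R)$ in the same way. These are cosimplicial subcategories. The mapping complex from $B_i^n\otimes V$ to $B^n_i\otimes V'$ is
\[
\bigoplus_vB_i^n(v)\otimes(V^\vee\otimes_RV')(-v).
\]
This shows first that $\caP^n=\colim_i\caP_i^n$. Second, $V^\vee\otimes_RV'$ is bounded and lies in finitely many Adams degrees. So by lemma \ref{uniform} all mapping spaces in $\caP_i^n$ and $\caP^n$ are $m$-truncated, for some $m$ independent of $i$ and $n$.

The $\infty$-categories with $m$-truncated mapping spaces form an $(m+2,1)$-category. There a totalization agrees with a fixed partial totalization, which is a finite limit and so commutes with filtered colimits. Hence $\colim_i\Tot\caP_i^\bullet\simeq\Tot\caP^\bullet$.

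A cartesian module satisfies $M^n\simeq B^n\otimes M^0$. Thus $\Tot\caP^\bullet$ is the full subcategory of $\Tot\Perf(B_R^\bullet)$ on which $M^0$ is equivalent to a member of $\Phi$, and similarly for each $i$. The union over all $\Phi$ gives the lemma.
\end{proof}

\begin{lemma}\label{kunneth}
The scheme $X\times W^\infty$ is connected. It carries classes $\xi_1,\xi_2,\ldots$ in $H^1(X\times W^\infty,\Z(0))$ of square zero such that multiplication gives an isomorphism
\[
H^*(X\times W^\infty,\Z(n))\cong\bigoplus_{S}\xi_S\cdot H^{*-|S|}(X,\Z(n)).
\]
Here $S$ runs through the finite sets of positive integers and $\xi_S=\prod_{j\in S}\xi_j$.
\end{lemma}

\begin{proof}
The product map $\RG(X,\Z(n))\otimes C_T\to\RG(X\times T,\Z(n))$ is an equivalence for $T=\Spec\Z$ and $T=\mathbb A^1$. Both sides satisfy Mayer--Vietoris for closed covers of $T$, by cdh descent. So the map is an equivalence for $T=W$, and $C_W\simeq\Z\oplus\Z[-1]$. Iterate, and pass to the limit using (M3). Connectedness follows from the case $n=0$.
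\end{proof}

\begin{proof}[Proof of theorem \ref{infinite}]
Proposition \ref{transfer} attaches groups $G_i$ and $G$ to $A_i$ and $A$, functorially. Part (1) is then \eqref{eq:pro}, and part (2) follows with lemma \ref{commute}. If $X$ satisfies (V), so does $X\times W^\infty$ by lemma \ref{kunneth}, and (2) gives one direction of (3).

Conversely, suppose that $\DMT_\gm(X\times W^\infty)\simeq\Perf(H)$. Consider in $\Rep(H)$ the sequence
\[
\unit\xrightarrow{\xi_1}\unit[1]\xrightarrow{\xi_2}\unit[2]\xrightarrow{\xi_3}\cdots.
\]
The complex underlying its colimit is $\colim_j\Z[j]=0$, so the colimit is zero. Map the triangle which defines this colimit to the representation corresponding to $\Z(n)$. We find that
\[
(a_j)_j\longmapsto(a_j\pm\xi_{j+1}a_{j+1})_j
\]
is a bijection of $\prod_{j\ge0}H^{-j}(X\times W^\infty,\Z(n))$; the signs play no role.

Choose arbitrary classes $b_j\in H^{-j}(X,\Z(n))$, and let $(a_j)$ be the preimage of $(b_j)$. For every $m$ we get
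\[
a_0=\sum_{j<m}\pm\,\xi_1\cdots\xi_j\,b_j\ \pm\ \xi_1\cdots\xi_m\,a_m.
\]
In the decomposition of lemma \ref{kunneth}, the last term has components only at sets containing $\{1,\dots,m\}$. So the component of $a_0$ at $\{1,\dots,j\}$ is $\pm b_j$, for every $j$. As $a_0$ has finitely many non-zero components, $b_j=0$ for $j\gg0$. The $b_j$ were arbitrary, so $X$ satisfies (V).
\end{proof}

\section{Artin--Tate motives}\label{s:artin}

Let $X$ be connected and noetherian of dimension $d$. Let $f\colon Y\to X$ be the limit of the connected finite \'etale Galois covers $f_i\colon Y_i\to X$, and put $\Lambda=\Lambda_{Y/X}$. Let $\caC\subset\DM(X)_\Lambda$ be the localizing subcategory generated by the $g_*\unit$ with $g$ finite \'etale and split by $Y$. These objects are self-dual and closed under tensor products, so $\caC$ is a rigidly generated tensor category. By continuity the algebra $S=f_*\unit$ is $\colim f_{i*}\unit$, so it lies in $\caC$.

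\begin{lemma}\label{cover}
The map $\unit\to S$ is descendable in $\caC$.
\end{lemma}

\begin{proof}
Let $\varphi\colon I\to\unit$ be its fibre. Since $\caC$ is a full subcategory, it suffices to show that $\varphi^{\otimes(d+1)}=0$ in $\DM(X)_\Lambda$.

We first show that $x^*\varphi=0$ for every point $x\colon\Spec k(x)\to X$. Choose a point of $Y$ over $x$, with images $y_i\in Y_i$. Let $S_i$ be the pushforward of $\unit$ along $\Spec k(y_i)\to\Spec k(x)$. By self-duality and (M4), $\RHom(S_i,\unit)\simeq\Lambda$. The restriction map
\[
\RHom(S_i,\unit)\to\RHom(\unit,\unit)=\Lambda
\]
sends the trace to the unit $[k(y_i):k(x)]$ of $\Lambda$, so it is an equivalence. Passing to the limit, we see that $\unit\to\colim S_i$ has a retraction. This map factors through $x^*S$. So $\unit\to x^*S$ has a retraction, and $x^*\varphi=0$.

The functor $x_*$ preserves colimits, and $I$ is a colimit of dualizable objects. So the projection formula holds for $I$, and $\varphi\otimes x_*N=x_*(x^*\varphi\otimes N)=0$ for every $N\in\DM(k(x))_\Lambda$.

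Now consider the coniveau filtration $F_j=\colim_Z\iota_{Z*}\iota_Z^!\unit$, where $\iota_Z\colon Z\to X$ runs through the closed subsets of dimension $\le j$. We have $F_{-1}=0$ and $F_d=\unit$. By localization and continuity, $F_j/F_{j-1}$ is a direct sum of objects $x_*N_x$, indexed by the points whose closure has dimension $j$. Hence $\varphi\otimes(F_j/F_{j-1})=0$. It follows that $\varphi\otimes F_j\colon I\otimes F_j\to F_j$ factors through $F_{j-1}$. By induction $\varphi^{\otimes(j+1)}\otimes F_j=0$, and $j=d$ gives the claim.
\end{proof}

\begin{lemma}\label{zerodivisors}
Let $R$ be a ring, and let $k=R/\mathfrak m$ be a quotient field whose characteristic $p$ divides a residue degree of some $f_i$. Then there are objects $M,M'\in\DMAT_\gm(Y/X)_R$ with $M\otimes M'=0$, such that $M\otimes_Rk$ and $M'\otimes_Rk$ are both non-zero.
\end{lemma}

\begin{proof}
Some point $y\in Y_i$ is fixed by an element $\sigma$ of order $p$ in the Galois group of $f_i$. Put $X'=Y_i/\langle\sigma\rangle$, with maps $h\colon Y_i\to X'$ and $g\colon X'\to X$. The fibre of $h$ over $x'=h(y)$ is $\Spec k(y)$. Put $T=h_*\unit$ in $\DM(X')_R$, with unit $u$. Consecutive maps in
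\begin{equation}\label{eq:four}
\unit\xrightarrow{\ u\ }T\xrightarrow{\sigma-1}T\xrightarrow{\ \tr\ }\unit
\end{equation}
compose to zero. Let $K=\cone(\sigma-1)$. Lift $u[1]$ to $\alpha\colon\unit[1]\to K$, and extend $\tr$ to $\beta\colon K\to\unit$. The composite $\beta\alpha$ lies in $H^{-1}(X',R(0))=0$. So $\beta$ extends to $\beta'\colon\cone(\alpha)\to\unit$. Let $N=\cone(\beta')$.

After pullback along $h$, the sequence \eqref{eq:four}, with zeros added at both ends, is split exact. Thus $h^*K\simeq\unit\oplus\unit[1]$, where the second component of $\alpha$ and the first component of $\beta$ are identities. Hence $h^*\beta'$ is an equivalence and $h^*N=0$.

On the other hand, take cohomology at $x'$ with coefficients in $k$. Both $\unit$ and $T$ give $k$ in degree $0$, and the three maps of \eqref{eq:four} become $1$, $0$ and $p=0$. So $\cone(\alpha)$ gives $k$ in degree $0$, and $\beta'$ induces the zero map. Hence $N\otimes_Rk\ne0$.

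Put $M=f_{i*}\unit$ and $M'=g_*N$. Both lie in $\DMAT_\gm(Y/X)_R$, and $M\otimes_Rk\neq0$ by lemma \ref{connected}. Since $N$ is a summand of $g^*g_*N$, also $M'\otimes_Rk\ne0$. By base change, $f_i^*M'$ is a sum of Galois conjugates of $h^*N=0$. So $M\otimes M'=f_{i*}f_i^*M'=0$.
\end{proof}

\begin{proof}[Proof of theorem \ref{artin}]
(1) The functor $f^*$ sends $\caC$ into the localizing subcategory of $\DM(Y)_\Lambda$ generated by the unit, which is $\Mod(C_{Y,\Lambda})$. By lemma \ref{monadic} it induces
\[
\Mod(S;\caC)\simeq\Mod(C_{Y,\Lambda}).
\]
The scheme $Y$ is connected, and $C_Y=\colim C_{Y_i}$ lies in $\D^{\le d}(\Z)$. So a field-valued point of $Y$ gives a descendable map $C_{Y,\Lambda}\to\Lambda$, by lemma \ref{connected}, proposition \ref{zero} and (D1). Let $S\to E$ be the corresponding map of algebras in $\caC$. Then $\Mod(E;\caC)\simeq\D(\Lambda)$, and $\unit\to E$ is descendable by lemma \ref{cover} and (D1).

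The inclusion of $\caC$ and (M2) give a tensor functor
\[
\caC^\Z=\caC\otimes_{\D(\Z)}\D(\Z)^\Z\to\DM(X)_\Lambda.
\]
Let $A$ be the image of the unit under its right adjoint. By lemma \ref{monadic}, $\Perf(A_R)\simeq\DMAT_\gm(Y/X)_R$. The object $A(n)$ is the image of $\Lambda(n)[2n]$ under the right adjoint of $\caC\subset\DM(X)_\Lambda$. So $A(0)=\unit$. For $n<0$ we have $A(n)=0$, because $\RHom(g_*\unit,\Lambda(n))=\RG(X',\Lambda(n))=0$ for every finite \'etale $g\colon X'\to X$. Corollary \ref{abstract} now applies to $A\to A(0)\to E$.

(2) Some prime dividing a residue degree lies in a maximal ideal $\mathfrak m$ of $R$. Put $k=R/\mathfrak m$ and take $M,M'$ from lemma \ref{zerodivisors}. An equivalence with the perfect representations of an affine or pro affine derived group scheme would give a conservative $R$-linear exact monoidal functor $\omega$ to $\Perf(R)$.

Since $\omega(M)\otimes\omega(M')=0$, one of the two objects, call it $L$, has $\omega(L)\otimes_Rk=0$. The support of $\omega(L)$ is a closed set $V(\mathfrak a)$ not containing $\mathfrak m$. Choose $r\in\mathfrak m$ with $r\equiv1$ modulo $\mathfrak a$. Then $r$ acts invertibly on $\omega(L)$, hence on $L$. As $r$ acts by zero on $L\otimes_Rk$, this object vanishes, a contradiction.
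\end{proof}

\section{The big category}\label{s:big}

\begin{proof}[Proof of theorem \ref{big}]
Choose a point $x\in X$ and a prime $\ell$ invertible in $k(x)$. We recall the Bott element; the facts used are collected in \cite[\S3]{Sp2}. The sheaf $\mu_\ell^{\otimes(\ell-1)}$ is trivial on $\Spec\Z[1/\ell]$. By the comparison with \'etale cohomology, a trivialization defines a class in $H^0(\Spec\Z[1/\ell],\F_\ell(\ell-1))$. Its boundary in the localization sequence lies in $H^{-1}(\Spec\F_\ell,\F_\ell(\ell-2))$, which vanishes by the theorem of Geisser and Levine. So the class extends to $\Spec\Z$, and pulls back to a map
\[
v\colon\F_\ell(0)\to\F_\ell(\ell-1)
\]
over $X$. No power of $v$ vanishes, as one sees in the \'etale cohomology of $k(x)$. Since the unit is compact, the telescope $\F_\ell[v^{-1}]$ is non-zero. Also, $v$ is not invertible, because there is no cohomology in negative weights.

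An equivalence $\DMT(X)\simeq\Rep(H)$ would give a conservative $\Z$-linear tensor functor to $\D(\Z)$. Passing to $\F_\ell$-modules gives a conservative tensor functor $\omega\colon\DMT(X)_{\F_\ell}\to\D(\F_\ell)$. The map $\omega(v)$ between invertible objects of $\D(\F_\ell)$ is either invertible or zero. In the first case $v$ is invertible. In the second, $\omega$ kills $\F_\ell[v^{-1}]$. Both are impossible.

Now let $X$ lie over $\mathbb C$. Choose $t_1,t_2,\ldots\in\mathbb C$ algebraically independent over $\Q$, and regard them as classes in $H^1(X,\Q(1))$. They have square zero. No product $t_1\cdots t_n$ vanishes, since the corresponding symbol in $K_n^M(k(x))_\Q$ has non-zero logarithmic differential in $\Omega^n_{k(x)/\Q}$. So the colimit of
\[
\Q(0)\xrightarrow{t_1}\Q(1)[1]\xrightarrow{t_2}\Q(2)[2]\to\cdots
\]
is non-zero. A tensor functor to $\D(\Q)$ sends each $t_j$ to a map between invertible objects whose tensor square is zero, hence to zero. It therefore kills this colimit and is not conservative.
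\end{proof}

\section{Examples}

\subsection{Fields and varieties}
Theorem \ref{main} gives an integral derived fundamental group for every field, for instance $\mathbb C$, $\Q_p$ or the function field of any variety. It also gives one for every connected scheme of finite type over a field or over $\Z$, with arbitrary singularities. In each case the Tate motives with coefficients in $\Q$, in $\Z/m$ or in any other ring are obtained by base change of this one group.

\subsection{A singular curve}
Let $X$ be as in theorem \ref{main}, with group $G_X$, and use a vertex as base point of $W$. The proof of lemma \ref{kunneth} gives $A_{X\times W}\simeq A_X\otimes C_W$. So the group of $X\times W$ is the product of $G_X$ with $\Spec(\Z\otimes_{C_W}\Z)$. The bar filtration of $\Z\otimes_{C_W}\Z$ has one subquotient $\Z$ in degree $0$ for each $p\ge0$. The second factor is therefore an ordinary flat group scheme over $\Z$. It lies in weight zero, which cannot happen for the augmentation of an algebra of Tate type.

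\subsection{Galois covers}
For all Artin--Tate motives over $\mathbb R$, the coefficient rings allowed by theorem \ref{artin} are exactly those in which $2$ is invertible. Over a number field or a finite field they are exactly the rings over $\Q$. For a singular base, $\Lambda_{Y/X}$ is not determined by the Galois group. The covers of $W_{\mathbb C}$ by polygons with $3m$ sides have trivial residue field extensions. Their limit $Y$ has Galois group $\widehat\Z$, and yet $\DMAT_\gm(Y/W_{\mathbb C})$ has a derived fundamental group over $\Z$.

\end{document}
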